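\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Roe}{\mathrm{C}^*_{\mathrm{u}}[X]}
\newcommand{\Ql}{\mathrm{C}^*_{\mathrm{ql}}[X]}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{lem}{Lemma}

\title[Elementary proofs of Ozawa's theorems]
{Elementary proofs of Ozawa's theorems on uniform Roe algebras and quasi-local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa proved that $\prod_n\M_n$ does not embed into the uniform Roe algebra of any uniformly locally finite metric space, but does embed into the quasi-local algebra if the space contains expanders. We give short, self-contained proofs of both theorems. The first is a single trace estimate. The second is an explicit construction, verified by Bessel's inequality. We also write down a quasi-local projection whose distance from the uniform Roe algebra is exactly $1/2$.
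\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a \emph{uniformly locally finite} metric space:
\[
N(R):=\sup_{x\in X}|\{y\in X:\dist(x,y)\le R\}|<\infty\qquad\text{for all }R>0.
\]
For $c\in\B(\ell_2X)$ write $c_{xy}=\ip{c\delta_y,\delta_x}$. The operator $c$ has \emph{propagation at most $R$} if $c_{xy}=0$ whenever $\dist(x,y)>R$. The \emph{uniform Roe algebra} $\Roe$ is the norm closure of the operators of finite propagation. It is contained in the \emph{quasi-local algebra} $\Ql$, which consists of those $c$ such that for every $\varepsilon>0$ there is $R$ with $\|1_Ac1_B\|\le\varepsilon$ whenever $\dist(A,B)>R$. Here $1_A$ is the projection onto $\ell_2A$. We write $\prod_n\M_n$ for the algebra of bounded sequences $a=(a_n)_{n\ge1}$, where $a_n$ is an $n\times n$ complex matrix.

Finite subsets $X_n\subset X$ with $|X_n|\to\infty$ form a \emph{sequence of expanders} if there are $r>0$ and $\kappa>1$ such that
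\[
|\{x\in X_n:\dist(x,A)\le r\}|\ge\kappa|A|
\]
for all $n$ and all $A\subset X_n$ with $|A|\le|X_n|/2$.

We prove the following main results of Ozawa \cite{O}, which answered a question from \cite{BBFVW}.

\begin{thmA}
The algebra $\prod_n\M_n$ does not embed into $\Roe$, unitally or otherwise.
\end{thmA}

\begin{thmB}
If $X$ contains a sequence of expanders, then $\prod_n\M_n$ embeds into $\Ql$.
\end{thmB}

\begin{corC}
If $X$ contains a sequence of expanders, then $\Roe\ne\Ql$.
\end{corC}

\subsection*{Previous work}
Ozawa's proof of Theorem~A uses three lemmas. It decomposes the set $\{(x,y):\dist(x,y)\le R\}$ into graphs of partial translations, tensors with the conjugate of an irreducible representation of a finite group, and estimates the resulting operator by completely contractive projections. His proof of Theorem~B uses random subspaces, controlled by L\'evy's concentration inequality, an entropy bound on the number of subsets, approximate orthogonality and a net argument. These are the simplest earlier proofs that I know.

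Later work has extended the results. Li, Zhang and Zhu \cite{LZZ} deduced from Ozawa's work that $\Ql\setminus\Roe$ can contain a ghost projection, that is, a projection whose entries vanish at infinity. Nishikawa \cite{N} used Haar random projections to separate the two algebras for the largest uniformly locally finite coarse structure on $\mathbb N$. He also showed that Theorem~A fails for that non-metrizable structure. Fu, Li and Zhang \cite{FLZ} extended Corollary~C to all spaces without property~A, which is optimal by \cite{SZ}. Their proof combines an argument of Ozawa with a matrix discrepancy theorem of Kadison--Singer type. That extension is not reproved here, nor is the remark in \cite{O} about other $\mathrm C^*$-completions.

\subsection*{What is new}
\begin{enumerate}
\item Theorem~A is reduced to one scalar estimate: a random unitary of an $n$-dimensional subspace of $\ell_2X$ has expected $\ell_1$-mass at most $N(R)\sqrt n$ on the entries with $\dist(x,y)\le R$. No partial translations, tensor products or completely bounded maps are needed. The proof gives an element of norm $1$ at the largest possible distance, $1$, from $\Roe$.
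\item Theorem~B is proved without probability. The random subspaces are replaced by spans of the characters of a cyclic group with frequencies $2,4,\dots,2^n$. The whole concentration argument is replaced by one use of Bessel's inequality.
\item Corollary~C gets a second, direct proof that bypasses Theorem~A. It exhibits a quasi-local projection, given by a closed formula, at distance exactly $1/2$ from $\Roe$ (Theorem~D). I know of no earlier explicit element of $\Ql\setminus\Roe$.
\end{enumerate}
Sections~\ref{A} and~\ref{B} contain the complete proofs of Theorems~A and~B, and Corollary~C follows at once. Section~\ref{D} is a supplement.

\subsection*{Borrowed ideas}
The second moment computation behind \eqref{moment} below is the orthogonality relation that also underlies \cite[Lemma~3]{O}. Combining unitary averages with trace duality is in the spirit of Gordon and Lewis \cite{GL}. The passage from evenly spread subspaces to quasi-local operators is that of \cite{O}, following \cite{LNSZ}. The lemma in Section~\ref{B} is a form of the classical fact that a set of characters with distinct differences is a $\Lambda(4)$ set; see \cite{R}. The parabola in Section~\ref{D} is familiar from Sidon sets \cite{ET} and mutually unbiased bases \cite{WF}. No result from these papers is assumed.

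\section{Proof of Theorem A}\label{A}

Let $\varphi\colon\prod_n\M_n\to\B(\ell_2X)$ be any injective $*$-homomorphism. We find a unitary $u\in\prod_n\M_n$ with $\dist(\varphi(u),\Roe)=1$.

For each $n$ there is an isometry $v_n\colon\C^n\to\ell_2X$ with
\[
v_n^*\varphi(a)v_n=a_n\qquad\text{for all }a\in\textstyle\prod_m\M_m .
\]
Indeed, let $e_{ij}$ be the matrix units of the $n$th factor, take a unit vector $\zeta$ in the range of the nonzero projection $\varphi(e_{11})$, and put $v_ne_i=\varphi(e_{i1})\zeta$.

Fix $n$ and $R$, and put $\xi_x=v_n^*\delta_x\in\C^n$. Then $\sum_x\|\xi_x\|^2=\Tr(v_nv_n^*)=n$. Let $g\in\M_n$ be a Haar random unitary. For unit vectors $\xi,\eta\in\C^n$ we have $\E|\ip{g\xi,\eta}|^2=1/n$, because this number is independent of $\eta$ and sums to $1$ as $\eta$ runs over an orthonormal basis. Hence, by Cauchy--Schwarz,
\begin{equation}\label{moment}
\E\sum_{\dist(x,y)\le R}|\ip{g\xi_y,\xi_x}|
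\le\sum_{\dist(x,y)\le R}\frac{\|\xi_x\|\,\|\xi_y\|}{\sqrt n}
\le N(R)\sqrt n ,
\end{equation}
where the last step uses $2\|\xi_x\|\|\xi_y\|\le\|\xi_x\|^2+\|\xi_y\|^2$. Choose a unitary $g=g(n,R)$ for which the sum on the left is at most $N(R)\sqrt n$. Then every $c$ of propagation at most $R$ satisfies
\begin{equation}\label{trace}
|\Tr(g^*v_n^*cv_n)|
=\Bigl|\sum_{\dist(x,y)\le R}c_{xy}\,\overline{\ip{g\xi_y,\xi_x}}\Bigr|
\le\|c\|\,N(R)\sqrt n .
\end{equation}
The equality holds because the trace equals $\Tr((v_ngv_n^*)^*c)$, and the finite rank operator $v_ngv_n^*$ has entries $\ip{g\xi_y,\xi_x}$.

Now choose $n_1<n_2<\cdots$ with $N(k)/\sqrt{n_k}\to0$. Put $u_{n_k}=g(n_k,k)$, and $u_n=1$ for all other $n$. Let $c$ have finite propagation. For all large $k$, with $n=n_k$, inequality \eqref{trace} gives
\[
\|\varphi(u)-c\|\ge\|u_n-v_n^*cv_n\|
\ge\frac1n\bigl|\Tr(1-u_n^*v_n^*cv_n)\bigr|
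\ge1-\|c\|\frac{N(k)}{\sqrt{n_k}} .
\]
Letting $k\to\infty$ gives $\|\varphi(u)-c\|\ge1$. Since $\|\varphi(u)\|=1$, the distance from $\varphi(u)$ to $\Roe$ is $1$. \qed

\section{Proof of Theorem B}\label{B}

\begin{lem}
Let $\chi_1,\dots,\chi_n$ be distinct characters of a finite abelian group $G$ such that the $n(n-1)$ characters $\chi_j\overline{\chi_k}$, $j\ne k$, are distinct. Define an isometry $w\colon\C^n\to\ell_2G$ by $we_j=|G|^{-1/2}\chi_j$. Then every $A\subset G$ satisfies
\[
\|1_Aw\|^2\le\alpha+\sqrt\alpha,\qquad\text{where }\alpha=|A|/|G| .
\]
\end{lem}

\begin{proof}
We have $\|1_Aw\|^2=\|w^*1_Aw\|$, and the $(k,j)$ entry of $w^*1_Aw$ is
\[
\frac1{|G|}\sum_{x\in A}\chi_j(x)\overline{\chi_k(x)} .
\]
The diagonal entries equal $\alpha$. The other entries are Fourier coefficients of the indicator function of $A$ at distinct characters. By Bessel's inequality, their squared moduli sum to at most $\alpha$. So the off-diagonal part has Hilbert--Schmidt norm, and hence operator norm, at most $\sqrt\alpha$.
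\end{proof}

As in \cite{O}, we use only the following property of the expanders $(X_n)$. The proof therefore also covers the asymptotic expanders of \cite{LNSZ}.
\begin{itemize}
\item[(E)] For every $\delta>0$ there is $R$ such that, for all $n$, any $A,B\subset X_n$ with $\dist(A,B)>R$ satisfy $\min(|A|,|B|)\le\delta|X_n|$.
\end{itemize}
To check (E), suppose that $\dist(A,B)>2mr$ with $m\in\mathbb N$. The $mr$-neighbourhoods of $A$ and $B$ in $X_n$ are disjoint, so one of them, say that of $A$, has at most $|X_n|/2$ points. Applying expansion $m$ times gives $\kappa^m|A|\le|X_n|/2$.

Property (E) passes to subsequences, and to subsets that occupy at least a fixed positive proportion of each $X_n$. Pass to a subsequence with $|X_n|\ge2^{n+2}$ and $|X_n|\ge2\sum_{m<n}|X_m|$, and remove from each $X_n$ the earlier sets. In this way we may assume that the $X_n$ are disjoint and that $d_n:=|X_n|\ge2^{n+1}$.

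Identify $X_n$ with $\Z/d_n\Z$ by any bijection. Define $w_n\colon\C^n\to\ell_2X_n\subset\ell_2X$ by
\[
(w_ne_j)(x)=d_n^{-1/2}\exp(2\pi i\,2^jx/d_n),\qquad j=1,\dots,n .
\]
The integers $2^j-2^k$, $j\ne k$, are distinct, since the sign and the binary expansion determine $j$ and $k$. They lie in $(-2^n,2^n)$, so they remain distinct and nonzero modulo $d_n$. Thus the Lemma applies to $w_n$. The $w_n$ are isometries with orthogonal ranges, so
\[
\Phi(a)=\bigoplus_nw_na_nw_n^*
\]
defines an injective $*$-homomorphism $\prod_n\M_n\to\B(\ell_2X)$.

Given $\delta>0$, take $R$ from (E), and let $A,B\subset X$ satisfy $\dist(A,B)>R$. For each $n$, one of $A\cap X_n$ and $B\cap X_n$ has at most $\delta|X_n|$ points. The Lemma gives
\begin{equation}\label{ql}
\|1_A\Phi(a)1_B\|
=\sup_n\|(1_{A\cap X_n}w_n)\,a_n\,(1_{B\cap X_n}w_n)^*\|
\le\|a\|\,(\delta+\sqrt\delta)^{1/2}.
\end{equation}
Hence $\Phi(a)\in\Ql$. \qed

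\medskip
If a unital embedding is wanted, use $a\mapsto\Phi(a)+a_1(1-\Phi(1))$, where $a_1\in\M_1=\C$.

\section{An explicit projection}\label{D}

Let $X$ contain a sequence of expanders. As above, we obtain disjoint sets $X_n$ with $|X_n|\to\infty$ that satisfy (E). By Bertrand's postulate, for every $d\ge9$ there is an odd prime $p$ with $d/4\le p^2\le d$. After discarding finitely many $X_n$ and shrinking the others, we may therefore assume that $|X_n|=p_n^2$ for odd primes $p_n\to\infty$. Identify $X_n$ with $\F_{p_n}^2$ by any bijection. Put
\[
P_{xy}=\frac1{p_n^2}\sum_{t=0}^{p_n-1}
\exp\Bigl(\frac{2\pi i}{p_n}\bigl((x_1-y_1)t+(x_2-y_2)t^2\bigr)\Bigr)
\qquad(x,y\in X_n),
\]
and let all other entries be $0$.

\begin{thmD}
The matrix $P$ is a quasi-local projection. If $c\in\B(\ell_2X)$ has a bounded number of nonzero entries per column, then $\|P-c\|\ge1/2$. Moreover, $\dist(P,\Roe)=1/2$.
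\end{thmD}

\begin{proof}
Write $p=p_n$ and $\omega=e^{2\pi i/p}$. The characters $\chi_t(x)=\omega^{x_1t+x_2t^2}$, $t\in\F_p$, satisfy the hypothesis of the Lemma: for $s\ne t$, the pair $(t-s,t^2-s^2)$ determines $t-s$ and $t+s$, hence $s$ and $t$. The $n$th block of $P$ is $Q=ww^*$, where $w$ is the corresponding isometry. So $Q$ is a projection of rank $p$, and $P$ is quasi-local by the estimate \eqref{ql} applied to these isometries.

For $x,y\in X_n$ we have
\[
Q_{xx}=1/p,\qquad |Q_{xy}|\le p^{-3/2}\quad(x\ne y).
\]
To see the second bound, let $(a,b)=x-y\ne0$. If $b=0$, then $\sum_t\omega^{at}=0$. If $b\ne0$, then
\[
\Bigl|\sum_t\omega^{at+bt^2}\Bigr|^2=\sum_h\omega^{ah+bh^2}\sum_t\omega^{2bht}=p .
\]

Let $c$ have at most $L$ nonzero entries in each column, and put $\varepsilon=\|P-c\|$. Then $|p-\Tr(Qc)|=|\Tr(Q(P-c))|\le p\varepsilon$, and $|c_{xx}|\le\varepsilon+1/p$ for $x\in X_n$. The sum $\Tr(Qc)=\sum_{x,y\in X_n}Q_{yx}c_{xy}$ has $p^2$ diagonal terms and at most $Lp^2$ other nonzero terms. Therefore
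\[
p(1-\varepsilon)\le|\Tr(Qc)|\le p\varepsilon+1+L\|c\|\sqrt p .
\]
Dividing by $p$ and letting $n\to\infty$ gives $\varepsilon\ge1/2$.

This applies to every $c$ of finite propagation, so $\dist(P,\Roe)\ge1/2$. Equality holds because $\|P-\frac12\cdot1\|=1/2$.
\end{proof}

The entries of $P$ vanish at infinity, so $P$ is an explicit ghost projection of the kind whose existence is proved in \cite{LZZ}. The lower bound uses only that $c$ is sparse, so $P$ also witnesses the strict inclusion of the universal Roe algebra in its quasi-local algebra, proved in \cite{N}.

\begin{thebibliography}{99}

\bibitem{BBFVW}
F.~P. Baudier, B.~M. Braga, I.~Farah, A.~Vignati and R.~Willett,
\emph{Embeddings of von Neumann algebras into uniform Roe algebras and quasi-local algebras},
arXiv:2212.14312.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an,
\emph{On a problem of Sidon in additive number theory, and on some related problems},
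J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{FLZ}
B.~Fu, K.~Li and J.~Zhang,
\emph{Quasi-locality and weak containment for Roe algebras},
arXiv:2611.21255.

\bibitem{GL}
Y.~Gordon and D.~R. Lewis,
\emph{Absolutely summing operators and local unconditional structures},
Acta Math. \textbf{133} (1974), 27--48.

\bibitem{LNSZ}
K.~Li, P.~Nowak, J.~\v{S}pakula and J.~Zhang,
\emph{Quasi-local algebras and asymptotic expanders},
Groups Geom. Dyn. \textbf{15} (2021), 655--682.

\bibitem{LZZ}
K.~Li, J.~Zhang and J.~Zhu,
\emph{$K$-theoretic comparison of Roe and quasi-local algebras via projections},
arXiv:2608.22439.

\bibitem{N}
H.~Nishikawa,
\emph{Embeddings of matrix algebras into the universal Roe algebra},
arXiv:2610.05410.

\bibitem{O}
N.~Ozawa,
\emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras},
J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1672; arXiv:2310.03677.

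\bibitem{R}
W.~Rudin,
\emph{Trigonometric series with gaps},
J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{SZ}
J.~\v{S}pakula and J.~Zhang,
\emph{Quasi-locality and Property~A},
J. Funct. Anal. \textbf{278} (2020); arXiv:1809.00532.

\bibitem{WF}
W.~K. Wootters and B.~D. Fields,
\emph{Optimal state-determination by mutually unbiased measurements},
Ann. Physics \textbf{191} (1989), 363--381.

\end{thebibliography}

\end{document}
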